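\documentclass[10pt,centertags,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathcal F}
\def\H{\mathcal H}
\def\P{\mathbf P}
\def\bF{\mathbb F}
\def\bH{\mathbb H}
\def\bE{\mathbb E}
\newcommand{\ud}{\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Local risk-minimization with observable prices]{Local risk-minimization with observable prices:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the formula of Ceci, Colaneri and Cretarola for the locally risk-minimizing strategy of an agent who observes prices but not the whole market. From one orthogonal projection and one identity between square brackets we obtain, under their hypotheses, an exact expression for the strategy. It is their formula, with a sign changed, plus a remainder that vanishes when the minimal martingale measures of the two filtrations agree on observable events. Two Markovian examples show that the formula is false without these corrections.
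\end{abstract}

\maketitle

{\bf Keywords}: Local risk-minimization; partial information; F\"ollmer-Schweizer decomposition; minimal martingale measure.

{\bf AMS MSC 2020}: Primary: 91G20; 60G44; Secondary: 60H05.

\section{Introduction}

This paper concerns the hedging of a European claim $\xi$ by {\em local risk-minimization} (see \cite{fs1991,s01}) when the market evolves in a filtration $\bF$ and the agent only has access to a smaller filtration $\bH$, to which the price $S$ is adapted. The optimal position $\beta^\H$ is the integrand in the F\"ollmer-Schweizer decomposition of $\xi$ in $\bH$. One wishes to compare it with the position $\beta^\F$ of a fully informed agent.

When $S$ is a martingale, $\beta^\H$ is a projection of $\beta^\F$. This is due to Schweizer \cite{s94}, and was recovered by Ceci, Cretarola and Russo \cite{ccr} from a Galtchouk-Kunita-Watanabe (in short GKW) decomposition under restricted information. For a semimartingale with jumps and a single filtration, Choulli, Vandaele and Vanmaele \cite{cvv} used predictable characteristics to describe the difference between the optimal position and the GKW integrand under the minimal martingale measure. Ceci, Colaneri and Cretarola combine the two theories in their main result \cite[Proposition 4.7]{ccc}.\footnote{We use the numbering of the arXiv versions. In \cite{ccc2} this result is quoted as Proposition 4.8.} It asserts that
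\begin{equation}\label{eq:claim}
\beta^\H=H^\H+\phi^\H=\Pi\widetilde\beta^\F+\phi^\H=\Pi(\beta^\F-\phi^\F)+\phi^\H.
\end{equation}
Here $H^\H$ and $\widetilde\beta^\F$ are GKW integrands under the minimal martingale measure $\P^*$ of $\bF$, the operator $\Pi$ is a projection onto $\bH$-predictable processes, and $\phi^\F,\phi^\H$ are jump corrections.

As printed, this statement is false, for two reasons. First, $\phi^\F$ and $\phi^\H$ have the wrong sign; the right one appears in the sequel \cite[Proposition 3.10]{ccc2}. Second, the proof applies \cite{cvv} in $\bH$ under $\P^*$, which need not be the minimal martingale measure $\P^0$ of $\bH$. In Section \ref{sec:jump} we give a bounded, quasi-left-continuous model, with $\bH$ generated by $S$, in which $\beta^\H=17/5$ and $H^\H+\phi^\H=3$ with either sign.

Our result, Theorem \ref{thm}, keeps the hypotheses of \cite{ccc} and allows arbitrary jumps. It states that \eqref{eq:claim}, with the right sign, holds up to an explicit remainder $\rho$, and that $\rho=0$ if $\P^*=\P^0$ on $\H_T$. It therefore also says exactly when \eqref{eq:claim} is true.

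The proof takes about a page. We write the optimal value process in two ways and take its square bracket with $S$. Square brackets do not depend on the choice of an equivalent measure, so the two orthogonality conditions can be compared directly. No characteristics, random measures or representation of jump martingales are needed, and no result of \cite{ccc,ccr,cvv} is used. The comparison formula that \cite{ccc} takes from \cite{cvv} comes out as the case $\bH=\bF$.

The ingredients are classical. Reading $\Pi$ as a conditional expectation goes back to \cite{fs1991,s94}, see also \cite{ccr}. The arguments for the structure condition and for the value process follow \cite{as,fs1991,s95}. Hedge ratios are expressed through the covariation of value and price in \cite{ck,cvv}. Our contribution is the short route to the formula, the remainder, and the counterexamples.

Section 2 fixes the model and the notation, and Section 3 transfers the structure condition to $\bH$. The theorem is stated and proved in Section 4. The examples are in Section 5.

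\section{The hedging problem under partial information}

On $(\Omega,\F,\P)$, let $\bH\subseteq\bF$ be filtrations indexed by $[0,T]$ and satisfying the usual conditions. We write $\theta\cdot X$ for $\int_0^\cdot\theta\,\ud X$. Integrals and brackets start from zero. The discounted price $S$ is real-valued, c\`adl\`ag and $\bH$-adapted, with $S_0\in L^2(\P)$. As in \cite[Section 2]{ccc}, its canonical decompositions in $\bF$ and in $\bH$ are
\[
S=S_0+M+\alpha^\F\cdot\br{M},\qquad S=S_0+N+R.
\]
Here $M$ and $N$ are square-integrable $\P$-martingales in $\bF$ and $\bH$ respectively, $\alpha^\F$ is $\bF$-predictable with $\int_0^T(\alpha^\F)^2\ud\br M<\infty$, and $R$ is $\bH$-predictable of finite variation.

\begin{definition}
A F\"ollmer-Schweizer decomposition of $\xi\in L^2(\H_T,\P)$ in $\bH$ is a representation
\begin{equation}\label{eq:FS}
\xi=V_T,\qquad V=V_0+\beta^\H\cdot S+A,
\end{equation}
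where $V_0\in L^2(\H_0,\P)$, $A$ is a square-integrable $(\bH,\P)$-martingale with $A_0=0$ and $\br{A,N}=0$, and $\beta^\H$ is $\bH$-predictable with
\[
\bE\bigg[\int_0^T(\beta^\H)^2\ud\br N+\Big(\int_0^T|\beta^\H|\,|\ud R|\Big)^2\bigg]<\infty.
\]
The same definition in $\bF$ gives the integrand $\beta^\F$.
\end{definition}

The {\em $\bH$-pseudo optimal strategy} is the one that holds $\beta^\H$ shares and has value $V$, see \cite[Proposition 3.4]{s01}.

We use only basic stochastic calculus, including Yoeurp's lemma \cite[Proposition I.4.49]{js}: if $X$ is a local martingale and $K$ is predictable, of finite variation and null at zero, then
\begin{equation}\label{eq:Y}
[X,K]\quad\text{and}\quad XK-X_-\cdot K\quad\text{are local martingales.}
\end{equation}

The formulas below involve derivatives with respect to $\br S$, the $\P$-compensator of $[S]$. We handle them as follows, in either filtration.

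\begin{definition}
An adapted finite variation process $B$, null at zero, has {\em rate} $b$ if $b$ is predictable, $\int_0^T|b|\,\ud[S]<\infty$ a.s., and $B-b\cdot[S]$ is a $\P$-local martingale. The rate of $[X,Y]$ is denoted by $\ud\br{X,Y}/\ud\br S$.
\end{definition}

If $B$ has a compensator, the definition says exactly that this compensator is $b\cdot\br S$. Hence the notation has its usual meaning whenever $\br{X,Y}$ exists. Rates are linear in $B$. They are also unique: if $b\cdot[S]$ is a local martingale, then so is the increasing process $|b|\cdot[S]=\operatorname{sgn}(b)\cdot(b\cdot[S])$, which must vanish. All equalities between integrands are meant $\ud\P\,\ud[S]$-a.e.

\section{Structure condition and minimal martingale measures}

As in \cite[Section 4]{ccc}, we assume that the minimal martingale measure of $\bF$ exists. That is, $L=\mathcal E(-\alpha^\F\cdot M)$ is a strictly positive square-integrable martingale, and $S$ is an $\bF$-martingale under $\ud\P^*=L_T\,\ud\P$. The next lemma serves only to define the corresponding objects in $\bH$.

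\begin{lemma}
We have $R=\alpha^\H\cdot\br N$ for an $\bH$-predictable $\alpha^\H$ with $\int_0^T(\alpha^\H)^2\ud\br N<\infty$ a.s.
\end{lemma}

\begin{proof}
Let $Z_t=\bE[L_T|\H_t]$. Since $S$ is an $(\bH,\P^*)$-martingale, $ZS$ is an $(\bH,\P)$-martingale. By \eqref{eq:Y}, its predictable finite variation part is $\br{Z,N}+Z_-\cdot R$, which is therefore zero. The GKW decomposition of $Z$ gives $\br{Z,N}=z\cdot\br N$ with $\bE\int_0^Tz^2\ud\br N<\infty$. Since $\inf_tZ_t>0$ a.s., we can take $\alpha^\H=-z/Z_-$.
\end{proof}

Again as in \cite{ccc}, we assume that the minimal martingale measure of $\bH$ exists. Thus $L^0=\mathcal E(-\alpha^\H\cdot N)$ is a strictly positive square-integrable martingale, and $\ud\P^0=L^0_T\,\ud\P$ on $\H_T$. The exponential moment conditions that \cite{ccc} imposes in order to obtain these two measures play no other role. We write $\bE^*$ and $\bE^0$ for expectations under $\P^*$ and $\P^0$.

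\section{Characterization of the $\bH$-pseudo optimal strategy}

Let $S$ be square-integrable under $\P^*$, and let $\xi\in L^2(\H_T,\P)\cap L^2(\H_T,\P^*)$. On the $\bF$-predictable $\sigma$-field, consider the finite measure
\[
\mu(E)=\bE^*\int_0^T\mathbf 1_E\,\ud[S].
\]
Let $\Pi$ be the conditional expectation under $\mu$ given the $\bH$-predictable $\sigma$-field. This is the operator that appears in \cite{ccc}, namely
\[
\Pi\gamma=\frac{\ud(\gamma\cdot\br S^*)^{p,\bH,*}}{\ud(\br S^*)^{p,\bH,*}},\qquad \gamma\in L^1(\mu),
\]
where $\br S^*$ is the $(\bF,\P^*)$-compensator of $[S]$ and $(\,\cdot\,)^{p,\bH,*}$ is the $(\bH,\P^*)$-predictable dual projection. Indeed, on $\bH$-predictable sets the two dual projections induce the measures $\gamma\,\ud\mu$ and $\ud\mu$.

The GKW decompositions of $\xi$ under $\P^*$ in the two filtrations are
\begin{align}
\bE^*[\xi|\F_t]&=\widetilde U+(\widetilde\beta^\F\cdot S)_t+\widetilde G_t,\label{eq:GF}\\
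\bE^*[\xi|\H_t]&=U+(\widetilde\beta^\H\cdot S)_t+G_t.\label{eq:GH}
\end{align}
The integrands lie in $L^2(\mu)$. The processes $\widetilde G$ and $G$ are square-integrable $\P^*$-martingales, null at zero and strongly orthogonal to $S$, in $\bF$ and $\bH$ respectively. A GKW decomposition {\em under restricted information} is a representation
\begin{equation}\label{eq:GW}
\xi=U'+(H^\H\cdot S)_T+G'_T,
\end{equation}
where $U'\in L^2(\F_0,\P^*)$, $H^\H\in L^2(\mu)$ is $\bH$-predictable, and $G'$ is a square-integrable $(\bF,\P^*)$-martingale, null at zero, with $\bE^*[G'_T(\theta\cdot S)_T]=0$ for all $\bH$-predictable $\theta\in L^2(\mu)$. One is obtained from \eqref{eq:GH} by taking $G'_t=\bE^*[G_T|\F_t]-\bE^*[G_T|\F_0]$.

The jump corrections are the following rates, in $\bF$ and $\bH$ respectively:
\begin{equation}\label{eq:phi}
\phi^\F=\frac{\ud\br{[\widetilde G,S],\,\alpha^\F\cdot M}}{\ud\br S},\qquad
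\phi^\H=\frac{\ud\br{[G,S],\,\alpha^\H\cdot N}}{\ud\br S}.
\end{equation}
In \cite[Proposition 4.7]{ccc} they carry the opposite sign, and their existence is taken for granted. Finally, set
\[
D_t=\bE^0[\xi|\H_t]-\bE^*[\xi|\H_t],\qquad C=[G,S]-\big[[G,S],\alpha^\H\cdot N\big].
\]
The process $D$ is the gap between the two prices of the claim. By \eqref{eq:parts} below, the drift of $C$ measures the failure of $[G,S]$ to be a $\P^0$-local martingale.

\begin{theorem}\label{thm}
Suppose that $\xi$ has a F\"ollmer-Schweizer decomposition in $\bH$ and, wherever $\beta^\F$ or $\phi^\F$ appears, also in $\bF$.
\begin{itemize}
\item[(i)] $H^\H=\widetilde\beta^\H=\Pi\widetilde\beta^\F$.
\item[(ii)] The process $[G+D,S]$ has a rate in $\bH$, and
\begin{equation}\label{eq:general}
\beta^\H=H^\H+\frac{\ud\br{G+D,S}}{\ud\br S}.
\end{equation}
The rate $\phi^\H$ exists if and only if $C+[D,S]$ has a rate $\rho$, and then the last term of \eqref{eq:general} equals $\phi^\H+\rho$.
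\item[(iii)] If $\P^*=\P^0$ on $\H_T$, then $\phi^\H$ exists and $\rho=0$.
\item[(iv)] The rate $\phi^\F$ exists, and $\beta^\F=\widetilde\beta^\F+\phi^\F$.
\end{itemize}
Consequently, whenever $\phi^\H$ exists,
\begin{equation}\label{eq:main}
\beta^\H=H^\H+\phi^\H+\rho=\Pi\widetilde\beta^\F+\phi^\H+\rho=\Pi(\beta^\F-\phi^\F)+\phi^\H+\rho.
\end{equation}
\end{theorem}

\begin{proof}
(i) Let $\theta$ be bounded and $\bH$-predictable. The integral $\theta\cdot S$ is the same in both filtrations: this is clear for simple $\theta$, and extends by the It\^o isometry under $\P^*$. Multiply \eqref{eq:GW}, \eqref{eq:GH} and \eqref{eq:GF}, at time $T$, by $(\theta\cdot S)_T$ and take expectations. We get
\[
\bE^*[\xi\,(\theta\cdot S)_T]=\int\theta H^\H\ud\mu=\int\theta\widetilde\beta^\H\ud\mu=\int\theta\widetilde\beta^\F\ud\mu.
\]
As $H^\H$ and $\widetilde\beta^\H$ are $\bH$-predictable, both equal $\Pi\widetilde\beta^\F$.

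\smallskip
(ii) We work in $\bH$ under $\P$, and first identify $V$. Write $V=m+K$, with $m=V_0+\beta^\H\cdot N+A$ and $K=\beta^\H\cdot R$. Since $\br{A,N}=0$,
\[
\br{L^0,m}=-(L^0_-\alpha^\H\beta^\H)\cdot\br N=-L^0_-\cdot K.
\]
Hence $L^0V=(L^0m-\br{L^0,m})+(L^0K-L^0_-\cdot K)$ is a local martingale, by \eqref{eq:Y}. It is a martingale, because $\sup_tL^0_t$ and $\sup_t|V_t|$ lie in $L^2(\P)$ by Doob's inequality. Therefore $V_t=\bE^0[\xi|\H_t]$.

By \eqref{eq:FS}, \eqref{eq:GH} and (i), we now have two expressions for $V$:
\[
V_0+\beta^\H\cdot S+A=U+H^\H\cdot S+G+D.
\]
Taking the square bracket with $S$ gives
\begin{equation}\label{eq:key}
[G+D,S]=(\beta^\H-H^\H)\cdot[S]+[A,N]+[A,R].
\end{equation}
The last two terms are local martingales, by orthogonality and by \eqref{eq:Y}. This proves \eqref{eq:general}. The remaining assertion follows from the linearity of rates, since
\[
[G+D,S]=\big[[G,S],\alpha^\H\cdot N\big]+\big(C+[D,S]\big).
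\]

(iii) Integration by parts and $\ud L^0=-L^0_-\alpha^\H\ud N$ give
\begin{equation}\label{eq:parts}
L^0[G,S]=[G,S]_-\cdot L^0+L^0_-\cdot C.
\end{equation}
Let $\P^*=\P^0$ on $\H_T$. Then $D=0$. Moreover $[G,S]$ is a $\P^0$-martingale by the orthogonality in \eqref{eq:GH}, so the left side of \eqref{eq:parts} is a $\P$-martingale. As $1/L^0_-$ is locally bounded, $C$ is a $\P$-local martingale. Thus $C+[D,S]$ has rate $0$, and (ii) applies.

\smallskip
(iv) Apply (i)--(iii) with $\bH=\bF$. In that case $N=M$, $G=\widetilde G$ and $\P^0=\P^*$.
\end{proof}

\begin{remark}
In \cite{ccc} the term $\Pi(\beta^\F-\phi^\F)$ is written as $\Pi\beta^\F-\Pi\phi^\F$. The two forms agree by linearity as soon as either of the latter projections is defined.
\end{remark}

For continuous prices we obtain a corrected form of \cite[Proposition 4.6]{ccc}. We write ${}^{p,*}\gamma$ for the $(\bH,\P^*)$-predictable projection of $\gamma$.

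\begin{corollary}\label{cor}
If in addition $S$ is continuous, then $\phi^\F=\phi^\H=0$ and
\[
\beta^\H={}^{p,*}\beta^\F+\frac{\ud\br{D,S}}{\ud\br S}.
\]
\end{corollary}

\begin{proof}
The brackets $[G,S]$ and $[\widetilde G,S]$ are continuous $\P^*$-martingales of finite variation. They therefore vanish, and so do $\phi^\F$, $\phi^\H$ and $C$. Since $[S]$ is $\bH$-predictable, $\Pi\gamma={}^{p,*}\gamma$. Now use \eqref{eq:main}.
\end{proof}

\section{Two Markovian models}

We show that neither $[D,S]$ nor $C$ can be dropped from the remainder. In both models the price depends on a hidden factor $X$, equal to $1$ or $-1$ with probability $1/2$, and $\bF^S$ denotes the augmented natural filtration of $S$.

In both models $\int_0^T(\alpha^\F)^2\ud\br M$ and $\int_0^T(\alpha^\H)^2\ud\br N$ are bounded. Hence the exponential moment conditions of \cite{ccc} hold. By \cite[Theorem 3.4]{ms}, this boundedness also implies that every square-integrable claim has a unique F\"ollmer-Schweizer decomposition in each filtration.

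\subsection{A diffusion model}

Let $W$ be a Brownian motion independent of $X$, let $\bF$ be generated by $X$ and $W$, and put $S_t=W_t+Xt$. As in \cite{fs1991}, the missing information is disclosed at maturity: $\H_t=\F^S_t$ for $t<T$, and $\H_T=\F_T$. Bayes' formula gives $\bE[X|\H_t]=\tanh S_t$ for $t<T$. Thus $\alpha^\F=X$ and $\alpha^\H=\tanh S$ are bounded, $M$ and $N$ are Brownian motions under $\P$, and $S$ is one under $\P^*$. All our assumptions hold.

Take $\xi=X$. It is $\F_0$-measurable, so $\beta^\F=\widetilde\beta^\F=0$, and \eqref{eq:claim} would give $\beta^\H=0$. Then $V$ would be a $\P$-martingale orthogonal to $N$. But that would force $V_t=\tanh S_t$ for $t<T$, and so
\[
\br{V,N}_t=\int_0^t(1-\tanh^2S_u)\,\ud u>0,\qquad 0<t<T,
\]
a contradiction. Hence the term containing $D$ in Corollary \ref{cor} is not zero.

In particular $\P^*\neq\P^0$ on $\H_T$ although $S$ is continuous, contrary to \cite[Lemma 4.3]{ccc}. Kardaras and Ruf \cite[Example 3.4]{kr} have already shown that the projection of $L$ can differ from $L^0$ for continuous prices, even when $\bH=\bF^S$.

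\subsection{A pure jump model}\label{sec:jump}

Let $X$, $Y$ and $\tau$ be independent, with $Y$ uniform on $\{2,-1\}$ and $\tau$ exponential with mean $1$. Put $J_t=\mathbf 1_{\{\tau\le t\}}$ and
\[
S_t=3+XYJ_t,\qquad \bH=\bF^S,\qquad \F_t=\H_t\vee\sigma(X),\qquad \xi=(S_T-3)^3.
\]
The price is positive, bounded and quasi-left-continuous. All intensities and integrands below are given on $\{t\le\tau\}$.

\subsubsection{Structure conditions and minimal martingale measures}

In $\bF$ the drift of $S$ is $\frac12X(t\wedge\tau)$, and $\br M_t=\frac52(t\wedge\tau)$. Hence
\[
\alpha^\F=X/5,\qquad L_t=e^{(t\wedge\tau)/10}\,(1-YJ_t/5),
\]
and $L$ is strictly positive and bounded. Under $\P^*$ the factor $X$ is still uniform. Given $X$, a jump with $Y=y$ has $\P^*$-intensity $\frac12(1-y/5)$, which is $3/10$ for $y=2$ and $3/5$ for $y=-1$.

Under both measures the total intensity does not depend on $X$, so nothing is learned about $X$ before $\tau$. The $\bH$-intensities of a price jump of size $z$, under $\P$ and $\P^*$ respectively, are therefore
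\[
\nu(\pm1)=\nu(\pm2)=\tfrac14,\qquad \nu^*(\pm1)=\tfrac3{10},\quad \nu^*(\pm2)=\tfrac3{20}.
\]
By symmetry, $S$ and $(S-3)^3$ are $\bH$-martingales under both measures. Thus $\alpha^\H=0$, $\P^0=\P$ and $D=0$. All our assumptions hold.

\subsubsection{The optimal strategies}

Since $\alpha^\H=0$, we have $\phi^\H=0$ whichever sign is used in \eqref{eq:phi}. The processes $\beta^\H$ and $H^\H$ are the GKW integrands of $(S-3)^3$ in $\bH$, under $\P$ and $\P^*$ respectively. Hence
\[
\beta^\H=\frac{\sum_z z^4\nu(z)}{\sum_z z^2\nu(z)}=\frac{17}5,\qquad
H^\H=\frac{\sum_z z^4\nu^*(z)}{\sum_z z^2\nu^*(z)}=3.
\]
So the identity $\beta^\H=H^\H+\phi^\H$ of \cite[Proposition 4.7]{ccc} and \cite[Proposition 3.10]{ccc2} fails. Here $\rho=2/5$, and it comes entirely from $C$.

The same model settles the sign. Before $\tau$ we have $\bE^*[\xi|\F_t]=Xv_t$, with $v_t=2(1-e^{-9(T-t)/10})$. At $\tau$ this process jumps by $X(Y^3-v_\tau)$, while $S$ jumps by $XY$. Computing their covariation under $\P$ and under $\P^*$ gives
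\[
\beta^\F_t=\frac{17-v_t}{5},\qquad \widetilde\beta^\F_t=3.
\]
For both values of $Y$ we find $\Delta\widetilde G_\tau=X(Y^3-v_\tau-3Y)=X(2-v_\tau)$. Thus \eqref{eq:phi} gives $\phi^\F_t=(2-v_t)/5>0$, in agreement with Theorem \ref{thm}(iv). With the opposite sign, \eqref{eq:claim} would fail even for $\bH=\bF$.

\end{document}
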